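\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\dcc}{d_{CC}}
\newcommand{\lz}{\lambda}
\newcommand{\ez}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\co}{co}

\title{\Large\bf A Rademacher type theorem for nonconvex Hamiltonians\\ and the relaxation of $L^\infty$-functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
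\maketitle

\begin{abstract}
Liu and Zhou characterized the inequality $H(x,Xu)\le\lz$ by a Lipschitz condition for an intrinsic distance, for Hamiltonians that are measurable in $x$ and quasiconvex and lower semicontinuous in $p$. We remove both hypotheses on $p$. The Lipschitz condition is still equivalent to an almost everywhere constraint on the gradient, at all nondegenerate levels in Carnot--Carath\'eodory spaces and at all levels in the Euclidean plane. In every dimension $n\ge3$ this can fail at degenerate levels. As a consequence, the relaxation of a coercive $L^\infty$-functional is an $L^\infty$-functional in the plane and in the nondegenerate case, but not in general. For quasiconvex $H$ we prove a length formula that answers a question of Liu and Zhou, and we remove the nondegeneracy hypothesis from their existence theorem for absolute minimizers.
\end{abstract}

\tableofcontents

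\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a domain. By Rademacher's theorem and its converse, a function is $\lz$-Lipschitz for the inner distance of $\Omega$ exactly when it is locally Lipschitz and $|\nabla u|\le\lz$ a.e. We ask how far this remains true when $|p|$ is replaced by a Hamiltonian $H(x,p)$.

Let $X=(X_1,\dots,X_m)$ be smooth vector fields in $\Omega$. If they satisfy H\"ormander's condition, $\dcc$ denotes their Carnot--Carath\'eodory distance. Let $W(\Omega)$ be the space of continuous functions $u$ whose distributional derivative $Xu$ is locally integrable. For a Lebesgue$\,\otimes\,$Borel measurable $H:\Omega\times\R^m\to[0,\infty]$ and $\lz\ge0$, put
\[
\cS_\lz=\{v\in W(\Omega): H(x,Xv)\le\lz\text{ a.e.}\},\qquad
d_\lz(x,y)=\sup_{v\in\cS_\lz}\,[v(y)-v(x)].
\]
Liu and Zhou \cite{LZ} work with finite $H$ and the following conditions.
\begin{enumerate}
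\item[(H0)] $H(x,\cdot)$ is lower semicontinuous for a.e.\ $x$.
\item[(H1)] The sublevel sets of $H(x,\cdot)$ are convex.
\item[(H2)] $H(x,0)=0$.
\item[(H3)] $R_\lz:=\sup\{|p|:H(x,p)\le\lz\text{ for some }x\}<\infty$ for all $\lz$, and\\ $R'_\lz:=\inf\{|p|:H(x,p)\ge\lz\text{ for some }x\}\to\infty$ as $\lz\to\infty$.
\end{enumerate}
With $\lz_H=\inf\{\lz:R'_\lz>0\}$, their main result is as follows.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{LZ}}]\label{old}
Assume H\"ormander's condition and (H0)--(H3). A continuous function $u$ belongs to $\cS_\lz$ if and only if it satisfies (ii), or equivalently (iii), of Theorem \ref{main} below. If $\lz\ge\lz_H$, this is also equivalent to (iv).
\end{thm}

We keep only the following consequence of (H2) and (H3).

\begin{assumption}\label{A}
$\cS_\lz\neq\emptyset$, and there is $R\in L^1_{\rm loc}(\Omega)$ such that $|Xv|\le R$ a.e.\ for every $v\in\cS_\lz$.
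\end{assumption}

Without (H0) and (H1) the class $\cS_\lz$ need not be closed, so the constraint $H(x,Xu)\le\lz$ has to be replaced. Choose a sequence $\{v_j\}$ that is dense in $\cS_\lz$ for locally uniform convergence, and define the \emph{effective sublevel set}
\begin{equation}\label{K}
K_\lz(x)=\overline{\co}\,\{Xv_j(x):j\ge1\}.
\end{equation}
By Lemma \ref{ivv}, another choice of $\{v_j\}$ changes $K_\lz$ only on a null set. In general $K_\lz(x)$ is not the closed convex hull of $\{H(x,\cdot)\le\lz\}$; see Remark \ref{hull}.

\begin{thm}\label{main}
Under Assumption \ref{A}, the following are equivalent for $u\in C(\Omega)$:
\begin{enumerate}
\item[(i)] $u$ is a uniform limit in $\Omega$ of functions in $\cS_\lz$;
\item[(ii)] $u(y)-u(x)\le d_\lz(x,y)$ for all $x,y\in\Omega$;
\item[(iii)] every point has a neighborhood in which this inequality holds for all $x,y$;
\item[(iv)] for every $x\in\Omega$, this inequality holds for all $y$ close enough to $x$.
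\end{enumerate}
These conditions imply
\begin{enumerate}
\item[(v)] $u\in W(\Omega)$ and $Xu(x)\in K_\lz(x)$ for a.e.\ $x$.
\end{enumerate}
Conversely, (v) implies (i)--(iv) in each of the following cases.
\begin{enumerate}
\item[(a)] $\{p:H(x,p)\le\lz\}$ is closed and convex for a.e.\ $x$. Here (i)--(v) are also equivalent to $u\in\cS_\lz$.
\item[(b)] H\"ormander's condition holds, and some $u_0\in C(\Omega)$ satisfies (ii) and
\[
\liminf_{y\to x}\frac{d_\lz(x,y)-u_0(y)+u_0(x)}{\dcc(x,y)}>0\quad\text{for a.e.\ }x.
\]
\item[(c)] $X=\nabla$ and $\dim K_\lz(x)\in\{0,n-1,n\}$ for a.e.\ $x$.
\end{enumerate}
\end{thm}

Case (a) contains Theorem \ref{old}. It needs neither H\"ormander's condition nor (H2), and it gives (iv) at every level. Cases (b) and (c) require no convexity or semicontinuity. For H\"ormander fields, (b) holds with $u_0=0$ at every $\lz>\lz_H$, because $r\dcc(x,\cdot)\in\cS_\lz$ for $0\le r<R'_\lz$. In the Euclidean plane, (c) always holds.

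It is natural to hope that (v) always implies (ii). This is false. The range $\lz>\lz_H$ is sharp, and no dimension can be added to the list in (c).

\begin{thm}\label{counter}
Let $n\ge3$, $1\le k\le n-2$ and $X=\nabla$. There are a box $\Omega\subset\R^n$, a Borel Hamiltonian $H$ that is continuous in $p$ and satisfies (H2), (H3) with $\lz_H=1$, and Lipschitz functions $u,u_1,u_2,\dots$, such that for every $\lz\in[0,1]$:
\begin{enumerate}
\item[(1)] $\dim K_\lz(x)\in\{k,n\}$ for a.e.\ $x$;
\item[(2)] every $u_j$ satisfies (ii), and $\nabla u(x)\in\{\nabla u_j(x):j\ge1\}$ for a.e.\ $x$;
\item[(3)] $u$ does not satisfy (ii).
\end{enumerate}
Thus no almost everywhere constraint on the gradient is equivalent to (ii).
\end{thm}

We apply these results to $\cF(u,U)=\|H(\cdot,Xu)\|_{L^\infty(U)}$. Let $\overline\cF$ be the lower semicontinuous envelope of $\cF(\cdot,\Omega)$ on $W(\Omega)$ for locally uniform convergence. Suppose that $\lz_0=\inf\cF(\cdot,\Omega)$ is finite.

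\begin{cor}\label{relax}
Suppose that, for every $\lz>\lz_0$, Assumption \ref{A} and one of (a)--(c) hold. Then there is a Borel Hamiltonian $\widehat H$ satisfying (H0) and (H1) such that
\begin{equation}\label{rel}
\overline\cF(u)=\inf\{\lz>\lz_0: u\text{ satisfies (ii)}\}=\|\widehat H(\cdot,Xu)\|_{L^\infty(\Omega)}\quad\forall u\in W(\Omega).
\end{equation}
For the Hamiltonians of Theorem \ref{counter}, $\overline\cF$ has no such representation, whatever the function $\widehat H$.
\end{cor}

The first assertion covers every coercive $H$ in the Euclidean plane, where coercive means that $R_\lz<\infty$ for all $\lz$. For H\"ormander fields it covers every $H$ satisfying (H2), (H3) and $\lz_H=0$.

Our last two results concern quasiconvex Hamiltonians. A \emph{horizontal curve} is a Lipschitz map $\gamma:[0,T]\to\Omega$ together with a bounded measurable control $c$ such that $\dot\gamma=\sum_ic_iX_i(\gamma)$ a.e. It is \emph{transversal} to a set $N$ if $|\gamma^{-1}(N)|=0$. Put $L_\lz(x,q)=\sup\{p\cdot q:H(x,p)\le\lz\}$ and
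\[
d_{\lz,N}(x,y)=\inf\Big\{\int_0^TL_\lz(\gamma,c)\,dt:\ \gamma\text{ is horizontal from $x$ to $y$ and transversal to }N\Big\}.
\]

\begin{thm}\label{length}
Assume H\"ormander's condition, (H0), (H1), $R_\lz<\infty$ and $\cS_\lz\ne\emptyset$. There is a Borel null set $N_\lz$ such that $d_\lz=d_{\lz,N}$ in $\Omega\times\Omega$ for every Borel null set $N\supset N_\lz$.
\end{thm}

Problem 7.2 of \cite{LZ} asks whether, under (H0)--(H3), the quotient of $d_\lz(x,y)$ and $\sup_Nd_{\lz,N}(x,y)$ tends to $1$ as $y\to x$. Theorem \ref{length} shows that the two distances, formed in the same domain, are equal. It also gives the pseudo-length property of $d_\lz$ for $\lz<\lz_H$, left open in \cite[Remark 1.10]{LZ}. See Remark \ref{conv}.

\begin{thm}\label{AM}
Assume H\"ormander's condition, (H0), (H1), and $R_\lz<\infty$ for all $\lz$. Let $U\Subset\Omega$ be a domain and let $g\in C(\overline U)\cap W(U)$ satisfy $\cF(g,U)<\infty$. There is $u\in C(\overline U)\cap W(U)$ such that $u=g$ on $\partial U$, $u-g$ is $\dcc$-Lipschitz, and $\cF(u,V)\le\cF(v,V)$ for all open $V\subset U$ and all $v\in C(\overline V)\cap W(V)$ with $v=u$ on $\partial V$.
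\end{thm}

Under (H3), the McShane extension of any $\dcc$-Lipschitz function on $\partial U$ has finite energy. Hence \cite[Theorem 1.6]{LZ} holds without (H2) and without the hypothesis $\lz_H=0$.

\begin{rem}
\begin{enumerate}
\item[(i)] For $X=\nabla$ and jointly lower semicontinuous quasiconvex $H$, the characterization of $\cS_\lz$ by (ii) is due to Champion and De Pascale \cite{CD}.
\item[(ii)] The closest results for nonconvex $H$ are Euclidean. Garroni, Ponsiglione and Prinari \cite{GPP} represented $\overline\cF$ as a difference quotient when $H$ is $1$-homogeneous. Gelli and Prinari \cite{GP} proved the first equality in \eqref{rel} when the $d_\lz$ are comparable to the Euclidean distance. Prinari \cite{P} obtained a supremal representation for continuous coercive $H$. Whether one exists in general is recorded as unknown in \cite[Introduction]{GP}, and Corollary \ref{relax} answers this question. These papers also use the sequential weak$^*$ envelope on $W^{1,\infty}$, which equals $\overline\cF$ for coercive $H$ on bounded Lipschitz domains.
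\item[(iii)] Lengths of curves transversal to null sets go back to De Cecco and Palmieri \cite{DP}. Camilli and Siconolfi \cite{CS} used them for measurable Hamiltonians in $\R^n$. See \cite{EP} for related distances in Carnot groups. The point of Theorem \ref{length} is that it allows all H\"ormander fields and degenerate levels.
\item[(iv)] For $X=\nabla$, Theorem \ref{AM} is due to Champion, De Pascale and Prinari \cite{CDP}; see also Julin \cite{Ju}. Our proof adapts the Perron scheme of \cite{CDP,Ju,LZ}.
\end{enumerate}
\end{rem}

The paper is organized as follows. Section 2 collects facts about $W(\Omega)$.

In Section 3 we prove Theorem \ref{main} and Corollary \ref{relax}. The main step is Proposition \ref{key}. It deduces (i) from approximate versions of (ii) on compact pieces that cover only almost all of $\Omega$. Its proof uses truncations instead of cut-off functions, so that no error is made in the gradient. This is why $H$ needs no regularity in $p$.

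In Section 4 we prove Theorem \ref{counter}. We use a function of Whitney type \cite{W} that carries the area measure on a critical set to a multiple of Lebesgue measure, a phenomenon studied in \cite{ABC}.

Sections 5 and 6 contain the proofs of Theorems \ref{length} and \ref{AM}. In Section 7 we discuss the remaining hypotheses.

\section{Preliminaries}

If $f\in W(\Omega)$, then $f^+\in W(\Omega)$ and $Xf^+=\chi_{\{f>0\}}Xf$ a.e.\ \cite[Lemma 3.5]{GN}. It follows that, for $f,g\in W(\Omega)$ and $c\in\R$,
\begin{equation}\label{loc}
Xf=Xg\quad\text{a.e.\ on }\{f=g+c\}.
\end{equation}
Hence $W(\Omega)$ and $\cS_\lz$ are closed under finite maxima, finite minima and addition of constants. Smooth functions are dense in $W^{1,1}_{X,\rm loc}(\Omega)$ \cite{GN}, so for $f\in W(\Omega)$ we also have
\begin{equation}\label{range}
Xf(x)\in\{X\ell(x):\ell\text{ is a linear function on }\R^n\}\quad\text{for a.e.\ }x.
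\end{equation}
We always use Borel representatives of integrable functions. A set is \emph{exhausted} by compact sets with some property if countably many compact subsets with that property cover almost all of it.

\begin{lem}\label{flow}
Let $Y$ be a smooth vector field in $\Omega$, with maximal integral curves $\gamma_x:I_x\to\Omega$, $\gamma_x(0)=x$. Let $g\in L^1_{\rm loc}(\Omega)$ and $|N|=0$. For a.e.\ $x$ we have $g\circ\gamma_x\in L^1_{\rm loc}(I_x)$ and $|\gamma_x^{-1}(N)|=0$. A function $f\in C(\Omega)$ satisfies $Yf\le g$ in distributions if and only if, for a.e.\ $x$,
\begin{equation}\label{along}
f(\gamma_x(t))-f(\gamma_x(s))\le\int_s^tg(\gamma_x(\tau))\,d\tau\quad\text{for all }s<t\text{ in }I_x.
\end{equation}
\end{lem}

\begin{proof}
The maps $\phi_t(x)=\gamma_x(t)$ are diffeomorphisms between open sets, so the first assertion follows from Fubini's theorem. Let $J\ni0$ be a compact interval and let $\zeta\ge0$ be a test function supported in $\{x:J\subset I_x\}$. The test functions $\zeta_t=(\zeta\circ\phi_{-t})\det D\phi_{-t}\ge0$ satisfy $\partial_t\zeta_t=-\operatorname{div}(\zeta_tY)$. A change of variables gives, for $s<t$ in $J$,
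\[
\int_\Omega\Big[f\circ\phi_t-f\circ\phi_s-\int_s^tg\circ\phi_\tau\,d\tau\Big]\zeta\,dx=\int_s^t\langle Yf-g,\zeta_\tau\rangle\,d\tau .
\]
If $Yf\le g$, we obtain \eqref{along} for a.e.\ $x$ and all rational $s,t$, and then for all $s,t$ by continuity. For the converse, take $s=0$, divide by $t$ and let $t\downarrow0$.
\end{proof}

\begin{cor}\label{support}
Let $P(x)\subset\R^m$ be nonempty, compact and convex for a.e.\ $x$, with support function $L(x,q)$ locally integrable in $x$. Suppose that $f\in C(\Omega)$ satisfies \eqref{along} for a.e.\ $x$ whenever $q\in\Q^m$, $Y=q\cdot X$ and $g=L(\cdot,q)$. Then $f\in W(\Omega)$ and $Xf(x)\in P(x)$ a.e.
\end{cor}

\begin{proof}
By Lemma \ref{flow}, $-L(\cdot,-e_i)\le X_if\le L(\cdot,e_i)$, so $X_if\in L^1_{\rm loc}(\Omega)$. For a.e.\ $x$ we then have $q\cdot Xf(x)\le L(x,q)$ for all rational $q$, and hence for all $q$.
\end{proof}

Write $\Lip f(x)=\limsup_{y\to x}|f(y)-f(x)|/\dcc(x,y)$.

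\begin{lem}\label{lusin}
Assume H\"ormander's condition and let $U\Subset\Omega$. There is $C_U$ such that, for all $f\in W(\Omega)$:
\begin{enumerate}
\item[(1)] for $\delta>0$, the set $\{x\in U:|Xf|<\delta\}$ is exhausted by compact sets on which $f$ is $C_U\delta$-Lipschitz for $\dcc$;
\item[(2)] if $Xf$ is bounded, then $f$ is locally $\dcc$-Lipschitz and $\Lip f\le C_U|Xf|$ a.e.\ in $U$.
\end{enumerate}
\end{lem}

\begin{proof}
On small $\dcc$-balls near $\overline U$, Lebesgue measure is doubling \cite{NSW} and the $(1,1)$-Poincar\'e inequality holds \cite{J}. Let $M_r(x)$ be the supremum of the averages of $|Xf|$ over the balls with center $x$ and radius at most $r$. By \cite[Theorem 3.2 and Section 11]{HK}, there are $C_U,r_U>0$ such that
\[
|f(x)-f(y)|\le C_U\dcc(x,y)\max\{M_r(x),M_r(y)\}
\]
for $x,y\in U$ with $C_U\dcc(x,y)\le r\le r_U$. Moreover, $M_r\to|Xf|$ a.e.\ as $r\to0$. To get (1), exhaust the sets $\{x\in U:|Xf|<\delta,\ M_{1/k}<\delta\}$ by compact sets of small diameter.

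If $Xf$ is bounded, the displayed inequality shows that $f$ is locally Lipschitz. At a density point $x$ of a compact set $E$ from (1), doubling gives $\dcc(y,E)=o(\dcc(x,y))$ as $y\to x$. Thus $\Lip f(x)\le C_U\delta$. Letting $\delta$ range over the positive rationals proves (2).
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{relax}}

In this section Assumption \ref{A} holds. We drop the index $\lz$ from $\cS_\lz$, $d_\lz$ and $K_\lz$. With $v_j$ as in \eqref{K}, we have $d(x,y)=\sup_j[v_j(y)-v_j(x)]$. In particular, $d:\Omega\times\Omega\to(-\infty,\infty]$ is lower semicontinuous.

\begin{lem}\label{ivv}
If $u\in C(\Omega)$ satisfies (iv), then it satisfies (v).
\end{lem}

\begin{proof}
The support function $L(x,q)=\sup_jq\cdot Xv_j(x)$ of $K(x)$ satisfies $|L(x,q)|\le R(x)|q|$. Fix $q\in\Q^m$ and apply Lemma \ref{flow} to $Y=q\cdot X$ and to every $v_j$. For a.e.\ $x$ we get
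\[
d(\gamma_x(s),\gamma_x(t))\le\int_s^tL(\gamma_x(\tau),q)\,d\tau\quad\text{for all }s<t\text{ in }I_x .
\]
By (iv), the continuous function $h(t)=u(\gamma_x(t))-\int_0^tL(\gamma_x(\tau),q)\,d\tau$ satisfies $h(t)\le h(s)$ for every $s$ and all $t>s$ close enough to $s$. Hence $h$ is nonincreasing, and Corollary \ref{support} applies.
\end{proof}

The next lemma is the lattice argument from the Stone--Weierstrass theorem.

\begin{lem}\label{lattice}
Let $u\in C(\Omega)$, let $A\subset\Omega$ be compact, and let $0\le e<h$. If $u(y)-u(x)\le d(x,y)+e$ for all $x,y\in A$, there is $v\in\cS$ with $0<u-v<h$ on $A$.
\end{lem}

\begin{proof}
Put $t=(h-e)/2$. For $x,y\in A$, choose $v_{xy}\in\cS$ with $v_{xy}(x)=u(x)-t$ and $v_{xy}(y)-v_{xy}(x)>u(y)-u(x)-e-t$. Then $v_{xy}(y)>u(y)-h$. By compactness, the maximum over finitely many $y$ gives $v_x\in\cS$ with $v_x>u-h$ on $A$ and $v_x(x)<u(x)$. The minimum over finitely many $x$ gives $v$.
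\end{proof}

Call a compact set $E\subset\Omega$ \emph{admissible for $u$} if, for every $\ez>0$, there are $N\ge1$ and compact sets $A_1,\dots,A_N$ with union $E$ such that
\begin{equation}\label{adm}
u(y)-u(x)\le d(x,y)+\ez/N\quad\text{for all }x,y\in A_i,\ 1\le i\le N.
\end{equation}

\begin{prop}\label{key}
Let $u\in W(\Omega)$. If countably many admissible sets cover almost all of $\{x:H(x,Xu(x))>\lz\}$, then $u$ satisfies (i).
\end{prop}

\begin{proof}
The class $\cA=\{u-v:v\in\cS\}$ is closed under finite maxima, finite minima and addition of constants. Call $\psi\in W(\Omega)$ a \emph{patchwork} if it comes with finite sets $\cA_\psi\subset\cA$ and $\emptyset\ne F_\psi\subset\R$ such that, at each $x\in\Omega$,
\[
\psi(x)=f(x)\ \text{ for some }f\in\cA_\psi,\qquad\text{or}\qquad\psi(x)\in F_\psi .
\]
Say that $\psi$ is \emph{active on $E$} if the first alternative holds at every point of $E$. Put $G=\{x:H(x,Xu(x))\le\lz\}$. By \eqref{loc}, a patchwork that is active on $E$ satisfies
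\begin{equation}\label{good}
|X\psi|\le|Xu|+R\ \text{ a.e.},\qquad H(x,Xu-X\psi)\le\lz\ \text{ a.e.\ on }E\cup G .
\end{equation}

\textbf{Step 1.} \emph{If $E$ is admissible and $\eta>0$, there is a patchwork $\varphi$, active on $E$, with $0\le\varphi\le\eta$.}

We stack thin slabs, much as stripes are stacked in \cite{ACP}. Take $A_1,\dots,A_N$ as in \eqref{adm} with $\ez=\eta/2$, and put $h=\eta/N$. Lemma \ref{lattice} gives $f_1,\dots,f_N\in\cA$ such that at each point of $E$ some $f_i$ lies in $(0,h)$. Replacing $f_i$ by $\max_{\#J=i}\min_{j\in J}f_j$ only reorders the values at each point. So we may assume $f_1\ge\dots\ge f_N$. Put
\[
t_j=\min\{f_j+(j-1)h,\ jh\},\qquad\varphi=\max\{0,t_1,\dots,t_N\}.
\]
This is a patchwork with values in $[0,\eta]$. Let $x\in E$ and $0<f_i(x)<h$. Then $t_i(x)>(i-1)h$, so $t_i(x)$ exceeds $0$ and all $t_j(x)$ with $j<i$. For $j\ge i$ we have $f_j(x)<h$, so $t_j(x)=f_j(x)+(j-1)h$. Hence $\varphi$ is active on $E$.

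\medskip
\textbf{Step 2.} Let $\nu=e^{-|x|^2}dx$. \emph{Given a patchwork $\psi$, an admissible set $E$ and $\delta>0$, there are a patchwork $\psi'$, active on $E$, and a set $Z$ with $\nu(Z)<\delta$, such that $0\le\psi'-\psi\le\delta$ and}
\begin{equation}\label{freeze}
X\psi(x)=0\quad\text{or}\quad X\psi'(x)=X\psi(x)\qquad\text{for a.e.\ }x\notin Z .
\end{equation}

Write $F_\psi=\{c_1,\dots,c_M\}$. Choose $0<\eta\le\delta/M$ so small that the intervals $(c_j-\eta,c_j+\eta)$ are disjoint and that $Z=\{x:0<\dist(\psi(x),F_\psi)<\eta\}$ has $\nu(Z)<\delta$. Take $\varphi$ from Step 1 and put
\[
\psi'=\psi+\sum_{j=1}^M\min\{(c_j+\varphi-\psi)^+,\eta\}.
\]
The $j$-th summand equals $0$ where $\psi\ge c_j+\eta$, equals $\eta$ where $\psi\le c_j-\eta$, and equals $\varphi$ where $\psi=c_j$. So at each point $\psi'$ agrees with one of the functions
\[
\psi+l\eta\qquad\text{or}\qquad\varphi+c_j+l\eta\qquad(0\le l\le M,\ 1\le j\le M).
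\]
The first form applies where $\dist(\psi,F_\psi)\ge\eta$, and the second where $\psi\in F_\psi$. Thus $\psi'$ is a patchwork, and \eqref{freeze} follows from \eqref{loc}.

Let $x\in E$. If $\psi(x)\in F_\psi$, the second form applies and $\varphi$ is active at $x$. Otherwise both $\psi$ and $\varphi$ are active at $x$. In either case $\psi'$ is active at $x$.

\medskip
\textbf{Step 3.} List the given admissible sets as $E_1,E_2,\dots$, each occurring infinitely often. Fix $\ez>0$ and put $\psi_0=0$. Obtain $\psi_k$ from $\psi_{k-1}$ by Step 2, with $E=E_k$ and $\delta=2^{-k}\ez$. Then $\psi_k$ converges uniformly to a function $\psi$ with $0\le\psi\le\ez$.

By \eqref{freeze} and the Borel--Cantelli lemma, for a.e.\ $x$ and all large $k$, either $X\psi_k(x)=0$ or $X\psi_{k+1}(x)=X\psi_k(x)$. Therefore the sequence $X\psi_k(x)$ is \emph{eventually constant}. By \eqref{good} and dominated convergence, $\psi\in W(\Omega)$ and $X\psi(x)$ is this constant value.

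Almost every $x$ lies in $E_k\cup G$ for infinitely many $k$. So \eqref{good} gives $H(x,Xu-X\psi)\le\lz$ a.e., that is, $u-\psi\in\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate, and (iv)$\Rightarrow$(v) is Lemma \ref{ivv}. For a lower semicontinuous $\Theta:\Omega\times\Omega\to(-\infty,\infty]$, put
\[
B_k(\Theta)=\{x\in\Omega:\Theta(x,y)\ge0\text{ for all }y\in\Omega\text{ with }|y-x|<1/k\}.
\]
This set is Borel, since its complement is the projection of a $\sigma$-compact set.

\medskip
\textbf{(iv)$\Rightarrow$(i).} By Lemma \ref{ivv}, $u\in W(\Omega)$. For $\Theta(x,y)=d(x,y)-u(y)+u(x)$, the sets $B_k(\Theta)$ cover $\Omega$. Every compact subset of $B_k(\Theta)$ of diameter less than $1/k$ is admissible, with $N=1$. Now apply Proposition \ref{key}.

From now on $u$ satisfies (v).

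\medskip
\textbf{Case (a).} Here $K(x)\subset\{p:H(x,p)\le\lz\}$ a.e. Thus $u\in\cS$, which implies (i).

\medskip
\textbf{Case (b).} By Lemma \ref{ivv}, $u_0\in W(\Omega)$. Fix $0<\theta<1$ and put $u_\theta=(1-\theta)u+\theta u_0$. With
\[
\Theta_k(x,y)=d(x,y)-u_0(y)+u_0(x)-\dcc(x,y)/k,
\]
the sets $B_k(\Theta_k)$ cover almost all of $\Omega$. Fix $k$ and $U\Subset\Omega$, and let $w$ range over the finite rational convex combinations of the $v_j$. Each $w$ satisfies (ii). By (v), the countably many sets $\{|X(u-w)|<\theta/(kC_U)\}$ cover almost all of $U$.

By Lemma \ref{lusin}(1), $U\cap B_k(\Theta_k)$ is therefore exhausted by compact sets $E$ of diameter less than $1/k$, on each of which some $u-w$ is $\theta/k$-Lipschitz. For $x,y\in E$,
\[
u_\theta(y)-u_\theta(x)\le(1-\theta)\Big[d(x,y)+\frac\theta k\dcc(x,y)\Big]+\theta\Big[d(x,y)-\frac1k\dcc(x,y)\Big]\le d(x,y).
\]
So $E$ is admissible for $u_\theta$. By Proposition \ref{key}, $u_\theta$ satisfies (ii). Let $\theta\to0$.

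\medskip
\textbf{Case (c).} Choose $a_j>0$ with $\sum a_j=1$ such that $u_0=\sum a_jv_j$ converges locally uniformly. Then $\nabla u_0(x)=\sum a_j\nabla v_j(x)$ lies in the relative interior of $K(x)$ for a.e.\ $x$. Indeed, a linear function that attains its maximum over $K(x)$ at this point attains it at every $\nabla v_j(x)$, and so is constant on $K(x)$. It suffices to prove (ii) for $(1-\theta)u+\theta u_0$ with $0<\theta<1$. Hence we may assume that $\nabla u(x)$ lies in the relative interior of $K(x)$ a.e.

Where $\dim K(x)=0$ we have $\nabla u=\nabla v_1$, and so $H(x,\nabla u)\le\lz$ a.e. Consider now a typical point with $\dim K(x)\ge n-1$, and put
\[
\sigma_x^M(z)=\max_{j\le M}\nabla(v_j-u)(x)\cdot z .
\]
A convex set and its closure have the same relative interior. So, for large $M$, the convex hull of $\nabla v_1(x),\dots,\nabla v_M(x)$ contains a relative neighborhood of $\nabla u(x)$ in $K(x)$. Thus $\sigma_x^M(z)\ge r|\pi z|$ for some $r>0$, where $\pi$ is the orthogonal projection onto the linear space parallel to $K(x)$. Since $\dim\ker\pi\le1$, some coordinate $z_i$ is injective on $\ker\pi$. After increasing $M$, we obtain
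\begin{equation}\label{cone}
\sigma_x^M(z)\ge0\quad\text{and}\quad|z|\le M\big(\sigma_x^M(z)+|z_i|\big)\qquad\forall z\in\R^n .
\end{equation}

Fix $M$ and $i$. A $W^{1,1}_{\rm loc}$ function agrees, together with its gradient, with a $C^1$ function outside a set of arbitrarily small measure \cite[Chapter 6]{EG}. Apply this to $v_j-u$ for $j\le M$. The set where \eqref{cone} holds is then exhausted by compact sets $E$ on which
\begin{equation}\label{taylor}
u(y)-u(x)-d(x,y)\le-\sigma_x^M(z)+\omega(|z|)|z|,\qquad x,y\in E,\ z=y-x.
\end{equation}
Here $\omega$ depends on $E$, is nondecreasing, and satisfies $\omega(0+)=0$. By subdividing, we may assume that $\diam E\le1$ and $2M\omega(\diam E)\le1$.

Cut $E$ into $N$ compact slices of width $1/N$ in the $i$-th coordinate, and let $x,y$ lie in one slice. If $\sigma_x^M(z)\ge1/N$, then $|z|\le2M\sigma_x^M(z)$ by \eqref{cone}, and the right side of \eqref{taylor} is at most $0$. Otherwise $|z|\le2M/N$, and the right side is at most $2M\omega(2M/N)/N$. Taking $N$ large shows that $E$ is admissible. Proposition \ref{key} completes the proof.
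\end{proof}

\begin{proof}[Proof of Corollary \ref{relax}]
The first equality in \eqref{rel} follows from (ii)$\Rightarrow$(i) and the stability of (ii) under pointwise limits. By Lemma \ref{ivv}, outside a Borel null set the sets $K_\mu(x)$, $\mu\in\Q\cap(\lz_0,\infty)$, are compact and increase with $\mu$. Put $\widehat H(x,p)=|p|$ on that null set, and elsewhere
\[
\widehat H(x,p)=\inf\{\mu\in\Q:\mu>\lz_0,\ p\in K_\mu(x)\}.
\]
The support functions of the $K_\mu$ are Borel, and hence so is $\widehat H$. Off the null set, $\{\widehat H(x,\cdot)\le\lz\}$ is empty for $\lz<\lz_0$ and equals $\bigcap_{\mu>\lz}K_\mu(x)$ for $\lz\ge\lz_0$. This gives (H0) and (H1). The second equality in \eqref{rel} follows from (ii)$\Leftrightarrow$(v) at rational levels.

In Theorem \ref{counter}, which is proved below, $\overline\cF(u_j)=0$ for all $j$ and $\overline\cF(u)\ge1$. A representation by $\widehat H$ would give $\widehat H(x,\nabla u_j)=0$ a.e.\ for all $j$. Then $\widehat H(x,\nabla u)=0$ a.e., a contradiction.
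\end{proof}

\section{Proof of Theorem \ref{counter}}

We construct a planar set $E$ of positive area and a function $w$ with $\nabla w=0$ a.e.\ on $E$. Over $E$, every $v\in\cS_1$ will be a function of $w$ and of the remaining variables. The Hamiltonian will restrict the derivative of $v$ with respect to $w$, which $\nabla v$ does not detect.

\medskip
\textbf{Step 1. Construction of $E$ and $w$.} For $0<\delta\le1/10$, consider the following rectangles in the square $[0,1]^2$, with coordinates $(\xi,\eta)$:
\begin{gather*}
Q^0=[\delta,\tfrac12-\delta]\times[2\delta,1-3\delta],\qquad Q^1=[\tfrac12+\delta,1-\delta]\times[2\delta,1-3\delta],\\
C_0=[0,\tfrac12-\delta]\times[\delta,2\delta],\qquad C_1=[\tfrac12+\delta,1]\times[\delta,2\delta],\\
C_{1/2}=[\delta,1-\delta]\times[1-3\delta,1-2\delta],\qquad B=[0,1]\times[1-\delta,1].
\end{gather*}
We call $Q^0,Q^1$ the \emph{children}, the $C_t$ the \emph{contacts}, and $B$ the \emph{bridge}. Put $f_\delta=\xi$ on $B\cup\partial[0,1]^2$ and $f_\delta=t$ on $C_t$. On each child, let $f_\delta$ be the affine function of $\eta$ that matches the two adjacent contacts.

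Two points of these sets at distance less than $\delta$ both lie in one of
\[
B\cup\partial[0,1]^2,\qquad C_i\cup Q^i\cup C_{1/2},\qquad C_i\cup\{\xi=i\}\qquad(i=0,1),
\]
and $f_\delta$ is $1$-Lipschitz on each of these. Hence $f_\delta$ is $1/\delta$-Lipschitz. Extend it to a $1/\delta$-Lipschitz map $[0,1]^2\to[0,1]$.

We now define $2^j$ rectangles $Q$ of generation $j$. Each carries an affine bijection $A_Q:[0,1]^2\to Q$ and a dyadic interval $I_Q=[t_Q,t_Q+2^{-j}]$. Its \emph{entrance} and \emph{exit} are the images of the sides $\{\xi=0\}$ and $\{\xi=1\}$. Generation $0$ is $[0,1]^2$, with the identity map and the interval $[0,1]$.

The children, contacts and bridge of a rectangle $Q$ of generation $j$ are the images under $A_Q$ of the above sets, with $\delta=\delta_j=\frac1{10}(j+1)^{-2}$. The children form generation $j+1$. The child $A_Q(Q^0)$ gets the left half of $I_Q$, and is parametrized with entrance in $A_Q(C_0)$ and exit in $A_Q(C_{1/2})$. The child $A_Q(Q^1)$ gets the right half, with entrance in $A_Q(C_{1/2})$ and exit in $A_Q(C_1)$. We also count $[-1,0]\times[0,1]$ and $[1,2]\times[0,1]$ as contacts.

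The side lengths $a_j=|\partial_\xi A_Q|$ and $b_j=|\partial_\eta A_Q|$ satisfy
\[
a_{j+1}=(1-5\delta_j)b_j,\qquad b_{j+1}=\tfrac12(1-4\delta_j)a_j.
\]
Since $\sum\delta_j<\infty$, both are comparable to $2^{-j/2}$. Let $E$ be the compact set of points that lie in a rectangle of every generation. Then $|E|=\lim2^ja_jb_j>0$, and $|E\cap Q|=2^{-j}|E|$ for $Q$ of generation $j$.

Let $D=(-1,2)\times(0,1)$ and $w_0(z)=\min\{z_1^+,1\}$ on $\overline D$. Obtain $w_{j+1}$ by replacing $w_j$ with $t_Q+2^{-j}f_{\delta_j}\circ A_Q^{-1}$ on each $Q$ of generation $j$. By induction $w_j\circ A_Q=t_Q+2^{-j}\xi$, so $w_{j+1}$ is continuous. Its Lipschitz constant on $Q$ is at most $C(j+1)^22^{-j/2}$. Hence $w_j$ converges uniformly to a $\Lambda$-Lipschitz function $w$, for some $\Lambda>0$.

We have $w(Q)\subset I_Q$ for every $Q$, and the two children of $Q$ are at distance $2\delta_ja_j$. It follows that
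\begin{equation}\label{whitney}
w(E)=[0,1],\qquad w_\#(\mathcal L^2|_E)=|E|\,\mathcal L^1|_{[0,1]},\qquad|w(z)-w(z')|\le C|z-z'|^{3/2}\ \text{ on }E.
\end{equation}
In particular, $\nabla w=0$ a.e.\ on $E$.

Put $\rho=0$ on $E$ and on all contacts. At the remaining points, put $\rho=2^{-j}/a_j$ on the bridges of the rectangles of generation $j$, and $\rho=\Lambda$ elsewhere. Then $\rho$ is bounded and $|\nabla w|\le\rho$ a.e. A point outside $E$ has a neighborhood that meets only finitely many contacts and bridges. Hence $\rho$ is constant near almost every point of $\{\rho>0\}$.

\medskip
\textbf{Step 2. Construction of $H$.} Let $\Omega=D\times(0,1)\times(0,1)^{n-3}$. Write $x=(z,s,y)$ and, correspondingly, $p=(q,b,r)$. For $n=3$ the variables $y$ and $r$ are absent. Put $\beta(b)=\min\{b,1-b\}$, $Z=[-1,1]^{k-1}\times\{0\}^{n-2-k}$, and
\[
P(x)=\begin{cases}\{0\}\times\{0,1\}\times Z&\text{if }\rho(z)=0,\\
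\{(q,b,r):|q|\le\rho(z)\beta(b),\ r\in[-1,1]^{n-3}\}&\text{if }\rho(z)>0.\end{cases}
\]
Choose open sets $G_1\supset G_2\supset\cdots$ with $|G_i|\to0$, each containing all segments with rational endpoints. Choose a Borel function $\tau:\Omega\to(0,\frac14]$ with $\tau\le1/i$ a.e.\ on $G_i\cap\Omega$ for every $i$. Define
\[
H(x,p)=\min\{\dist(p,P(x))/\tau(x),\ 1+|p|\}.
\]
This function is Borel and continuous in $p$, and it satisfies (H2). It satisfies (H3) with $R'_\lz\ge\lz-1$. Since $H(x,(0,-\tau(x),0))=1$ and $\inf\tau=0$, we have $R_1'=0$. Thus $\lz_H=1$. For $\lz\in[0,1]$, the inequality $H(x,p)\le\lz$ means that $\dist(p,P(x))\le\lz\tau(x)$.

\medskip
\textbf{Step 3. Structure of $\cS_1$.} Let $v\in\cS_1$. It is Lipschitz and extends to $\overline\Omega$. Suppose that $P(x)=P$ is constant on an open convex set $O\subset\Omega$, and let $x,x'\in O$ be rational points. A tube around $[x,x']$ lies in $G_i\cap O$. Integrating along almost every parallel segment in this tube and using continuity, we get
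\[
v(x')-v(x)\le\max_{p\in P}p\cdot(x'-x)+|x'-x|/i .
\]
Letting $i\to\infty$ shows that $\nabla v\in\co P$ a.e.\ in $O$.

Consequently $|\nabla_zv|\le\rho\,\beta(\partial_sv)$ a.e.\ over each bridge. Over each contact, $v$ is independent of $z$ and of the last $n-2-k$ variables. By induction on the generation, there are functions $V_t(s,y)$, for dyadic $t\in[0,1]$, such that $v=V_{t_Q}$ over the entrance and $v=V_{t_Q+2^{-j}}$ over the exit of each $Q$ of generation $j$. Therefore the averages across the bridges,
\[
\Phi_j(t,s,y)=\frac1{\delta_j}\int_{1-\delta_j}^1v\big(A_Q(2^j(t-t_Q),\eta),s,y\big)\,d\eta\qquad(t\in I_Q),
\]
fit together into a continuous function on $[0,1]^{n-1}$. On the bridge of $Q$ we have $2^ja_j\rho=1$. Since $\beta$ is concave, it follows that $|\partial_t\Phi_j|\le\beta(\partial_s\Phi_j)$ a.e. In particular, the $\Phi_j$ are uniformly Lipschitz.

For $z\in E\cap Q$ we have $|v(z,s,y)-\Phi_j(w(z),s,y)|\le C\diam Q$. Since $w(E)=[0,1]$, the $\Phi_j$ converge uniformly to a Lipschitz function $\Phi$. The constraint on $\nabla\Phi_j$ is closed and convex, so
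\begin{equation}\label{factor}
|\partial_t\Phi|\le\beta(\partial_s\Phi)\ \text{ a.e.},\qquad v(z,s,y)=\Phi(w(z),s,y)\ \text{ for }z\in E .
\end{equation}
Almost everywhere over $E$ we have $\dist(\partial_sv,\{0,1\})\le\frac14$. By \eqref{factor} and the second identity in \eqref{whitney}, $\dist(\partial_s\Phi,\{0,1\})\le\frac14$ a.e.\ in $[0,1]^{n-1}$. Hence $|\partial_t\Phi|\le\frac14$ a.e., and so $V_1-V_0\le\frac14$.

Let $x^0,x^1\in\Omega$ have the same $(s,y)$, with $z_1<0$ at $x^0$ and $z_1>1$ at $x^1$. We have shown that $d_\lz(x^0,x^1)\le\frac14$ for $\lz\le1$. The function
\[
u(z,s,y)=\tfrac12\big(w(z)+s\big)
\]
has $u(x^1)-u(x^0)=\frac12$. This proves (3).

\medskip
\textbf{Step 4. Proof of (1) and (2).} First consider $\{\rho=0\}$. Linear functions with gradient in $\{0\}\times\{0,1\}\times Z$ belong to $\cS_0$. So $u_1=s/2$, the average of two of them, satisfies (ii). Moreover $\nabla u=\nabla u_1$ a.e.\ on $\{\rho=0\}$.

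Every $v\in\cS_1$ has $\nabla v\in\{0\}\times\R\times\operatorname{span}Z$ a.e.\ on $\{\rho=0\}$. Over the contacts this was shown in Step 3. Over $E$, the equality $\nabla_zv=0$ follows from \eqref{whitney} and \eqref{factor}. Independence of the last $n-2-k$ variables follows by continuity, since $E$ lies in the closure of the union of the contacts. With Lemma \ref{ivv}, this gives $\dim K_\lz=k$ a.e.\ on $\{\rho=0\}$.

Next suppose that $\rho=\rho_0>0$ on a disc $D_0\subset D$ with center $z_0$ and radius $r_0$. Fix $y_0$ and put $\kappa=\rho_0r_0/8$. Let $g(z,y)$ be Lipschitz, with $g(z_0,y_0)=2\kappa$ and with $|\nabla_zg|\le\rho_0/2$, $|\nabla_yg|\le1$ a.e.\ over $D_0$. Choose a piecewise affine $\sigma(s)$ with slopes $0$ and $1$ such that $s/2\le\sigma(s)\le s/2+\kappa$. Put
\[
v=\max\Big\{\sigma(s),\ \frac s2+\min\Big\{g^+,\frac{\rho_0}2\dist(z,\R^2\setminus D_0)\Big\}\Big\}.
\]
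For $z\notin D_0$ we have $v=\sigma(s)$, and over $D_0$ we have $\nabla v\in P(x)$ a.e. Thus $v\in\cS_0$. Moreover $v=s/2+g$ in a neighborhood of $\{z_0\}\times(0,1)\times\{y_0\}$.

If $g$ is $w/2$ plus a constant, then $\nabla v=\nabla u$ a.e.\ in that neighborhood. Countably many such neighborhoods cover almost all of $\{\rho>0\}$. The corresponding functions $v$ serve as $u_2,u_3,\dots$, which proves (2).

Finally, take for $g$ a constant and then $n-1$ affine functions with small, linearly independent gradients. Together with $0\in\cS_0$, these give $n+1$ affinely independent points of $K_\lz(x)$, by Lemma \ref{ivv}. So $\dim K_\lz=n$ a.e.\ on $\{\rho>0\}$, and (1) follows.\qed

\section{Proof of Theorem \ref{length}}

Put $P(x)=\{p:H(x,p)\le\lz\}$, and let $v_j$ be as in \eqref{K}. Each $L_\lz(\cdot,q)$ is Lebesgue measurable by the measurable projection theorem. Using \eqref{range} and Lemma \ref{lusin}(2), choose a Borel null set $N_\lz$ outside which $L_\lz$ is Borel, $P(x)$ is compact and convex, and for all $j$:
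\begin{itemize}
\item $Xv_j(x)\in P(x)$, and $Xv_j(x)=X\ell(x)$ for some linear function $\ell$;
\item $\Lip(v_j-\ell)(x)\le C(x)|X(v_j-\ell)(x)|$ for all linear $\ell$ with rational coefficients, where $C(x)<\infty$.
\end{itemize}
Fix a Borel null set $N\supset N_\lz$.

\medskip
\textbf{Step 1. $d_\lz\le d_{\lz,N}$.} Let $\gamma$ be horizontal and transversal to $N$, with control $c$. Each $v_j\circ\gamma$ is Lipschitz. For a.e.\ $t$ and every rational $\ell$,
\[
|(v_j\circ\gamma)'(t)-c(t)\cdot X\ell(\gamma(t))|\le\|c\|_\infty\Lip(v_j-\ell)(\gamma(t)).
\]
Letting $X\ell(\gamma(t))\to Xv_j(\gamma(t))$ gives $(v_j\circ\gamma)'=c\cdot Xv_j(\gamma)\le L_\lz(\gamma,c)$ a.e. Integrate and take the supremum over $j$.

\medskip
\textbf{Step 2. Existence of short transversal curves.} A \emph{broken path} is a finite concatenation of integral curves of the fields $\pm X_i$ in $\Omega$. Let $d_*(x,y)$ be the infimum of the durations of broken paths from $x$ to $y$. By the Chow--Rashevskii theorem, $d_*$ is a finite distance that induces the Euclidean topology; see also \cite{NSW}.

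Let $G$ be the set of points $z$ such that every broken path from $z$ whose pieces have rational durations is transversal to $N$. Flows preserve null sets, so $G$ has full measure by Lemma \ref{flow}. The endpoint of such a path from $z\in G$ lies again in $G$.

Let $z\in G$, $y\in\Omega$ and $\ez>0$. Perturb the durations of an almost optimal path to rational numbers. This leads from $z$, in time less than $d_*(z,y)+\ez$, to a point $z_1\in G$ with $d_*(z_1,y)<\ez/2$. In the same way we pass from $z_i$, in time less than $2^{-i}\ez$, to a point $z_{i+1}\in G$ with $d_*(z_{i+1},y)<2^{-i-1}\ez$. The infinite concatenation is a horizontal curve from $z$ to $y$. It is transversal to $N$, has $|c|=1$, and has duration at most $d_*(z,y)+2\ez$.

Now let $x,y\in\Omega$. Join a point $z\in G$ near $x$ to both $x$ and $y$, and reverse the first curve. We obtain transversal curves from $x$ to $y$ with $|c|=1$ and duration at most $d_*(x,y)+\ez$, for every $\ez>0$. Hence $d_{\lz,N}\le R_\lz d_*$.

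\medskip
\textbf{Step 3. $d_{\lz,N}\le d_\lz$.} Fix $x$ and put $f=d_{\lz,N}(x,\cdot)$. By Steps 1 and 2 and the triangle inequality, $f$ is finite and continuous, and $f(x)=0$. For $q\in\Q^m$, almost every integral curve of $q\cdot X$ is transversal to $N$. The triangle inequality therefore gives \eqref{along} with $g=L_\lz(\cdot,q)$. By Corollary \ref{support}, $f\in\cS_\lz$. Thus $d_{\lz,N}(x,y)=f(y)-f(x)\le d_\lz(x,y)$.\qed

\begin{rem}\label{conv}
In \cite{LZ} transversality means $\mathcal H^1(N\cap\gamma)=0$, which allows more curves. Under (H2) the infimum is the same. Indeed, for such a curve $\dot\gamma=0$ a.e.\ on $\gamma^{-1}(N)$. Setting $c=0$ there does not increase the integral, and shows that $(v_j\circ\gamma)'=0$ a.e.\ there. So Step 1 still applies.

Applied to subarcs, Step 1 also shows that the $d_\lz$-length of a transversal curve is at most $\int L_\lz(\gamma,c)\,dt$. Hence $d_\lz(x,y)$ is the infimum of the $d_\lz$-lengths of curves from $x$ to $y$. This is the pseudo-length property.
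\end{rem}

\section{Proof of Theorem \ref{AM}}

Let $O\Subset\Omega$ be open. Suppose that $f\in C(\overline O)\cap W(O)$ vanishes on $\partial O$ and that $Xf$ is bounded. The functions $(f-\ez)^+-(-f-\ez)^+$ have compact support in $O$. Letting $\ez\to0$ shows that the zero extension of $f$ belongs to $W(\Omega)$, with derivative $\chi_OXf$. It is therefore $\|Xf\|_\infty$-Lipschitz for $\dcc$ \cite[Lemma 2.7]{LZ}.

Let $\mathcal D=\{v\in C(\overline U)\cap W(U):\cF(v,U)<\infty\}$. By the above, we stay in $\mathcal D$ if we replace $v\in\mathcal D$, on an open set $O\subset U$, by a function of finite energy with the same values on $\partial O$. The derivative outside $O$ does not change. For $u\in\mathcal D$ and open $V\subset U$, put
\[
M_\lz(u,V)=\{v\in\mathcal D:v=u\text{ on }\overline U\setminus V,\ \cF(v,V)\le\lz\}.
\]
This set is a convex lattice. It is closed by Theorem \ref{main}(a), applied in the components of $V$. It is compact in $C(\overline U)$, because the differences $v-u$ are uniformly Lipschitz. If it is nonempty, it thus has a largest element $S^+_\lz(u,V)$ and a smallest element $S^-_\lz(u,V)$.

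Put $\Lambda=\cF(g,U)$. Call $u\in M_\Lambda(g,U)$ a \emph{subminimizer} if $u\le S_\lz^+(u,V)$ whenever $M_\lz(u,V)\ne\emptyset$. The function $u=S^-_\Lambda(g,U)$ is a subminimizer. Indeed, $u\in M_\lz(u,V)$ if $\lz\ge\Lambda$, and $M_\lz(u,V)\subset M_\Lambda(g,U)$ if $\lz<\Lambda$.

\medskip
\textbf{Step 1.} \emph{If $u'$ is a subminimizer and $u'\le u\in\mathcal D$, then $u'\le h:=S_\lz^+(u,V)$ whenever $h$ is defined.}

The set $O=\{u'>h\}$ is an open subset of $V$, and $\min\{u',h\}\in M_\lz(u',O)$. Hence $S^+_\lz(u',O)\ge u'>h$ in $O$. Replacing $h$ by $S^+_\lz(u',O)$ in $O$ contradicts the maximality of $h$, unless $O=\emptyset$.

From now on, $u$ is the supremum of all subminimizers. It belongs to the compact lattice $M_\Lambda(g,U)$, and it is a subminimizer by Step 1.

\medskip
\textbf{Step 2.} \emph{We have $v:=S_\lz^-(u,V)\le u$ whenever $v$ is defined.}

We may assume $\lz<\Lambda$. It suffices to show that $\tilde u=\max\{u,v\}\in M_\Lambda(g,U)$ is a subminimizer. Let $h=S_\mu^+(\tilde u,V')$ and $O=\{\tilde u>h\}\subset V'$. By Step 1, $u\le h$. Therefore $\tilde u=v>u$ in $O$, which gives $O\subset V$ and $v=h$ on $\partial O$.

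Suppose $O\neq\emptyset$. If $\mu\le\lz$, replacing $v$ by $h$ in $O$ contradicts the minimality of $v$. If $\mu>\lz$, replacing $h$ by $v$ in $O$ contradicts the maximality of $h$. So $\tilde u\le h$.

\medskip
\textbf{Step 3.} Let $V$ and $v$ be as in the theorem, with $\lz=\cF(v,V)<\infty$. Then $M_\lz(u,V)\ne\emptyset$. Take a dense sequence $\{x_i\}$ in $V$, and put $V_0=V$ and $V_i=V\setminus\{x_1,\dots,x_i\}$.

If $M_\lz(u,V_i)\ne\emptyset$, then $S^-_\lz(u,V_i)\le u\le S^+_\lz(u,V_i)$. A convex combination of these two functions agrees with $u$ at $x_{i+1}$, so $M_\lz(u,V_{i+1})\ne\emptyset$. These compact sets are nested, and so they have a common element. By density it equals $u$. Hence $\cF(u,V)\le\lz$.\qed

\section{Further discussion}

\begin{rem}\label{hull}
Even for $\lz>\lz_H$, one cannot replace $K_\lz(x)$ by the closed convex hull of the sublevel set. Let $\Omega=(0,1)^n$ and $X=\nabla$. Let $G$ be an open set with $|G|<1$ that contains all segments with rational endpoints. Put $H=|p|/2$ on $G$ and $H=\min\{|p|,1+||p|-3|\}$ elsewhere. The tube argument of Section 4 shows that every $v\in\cS_1$ is $2$-Lipschitz. Hence $|\nabla v|\le1$ a.e.\ outside $G$. So $u=2x_1$ fails (v) and (ii), although its gradient lies in $\co\{H(x,\cdot)\le1\}$ everywhere.
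\end{rem}

\begin{rem}
In Assumption \ref{A}, $L^1$ cannot be replaced by weak $L^1$, even for convex $H$. Let $C\subset[0,1]$ be the Cantor set of measure $\frac12$ whose $j$-th generation consists of $2^{j-1}$ gaps of length $4^{-j}$. Put $R=2^j$ on these gaps and $R=1$ on $C$. Then $R$ is in weak $L^1$, and its integral over any open interval meeting $C$ is infinite.

On $(0,1)^n$, let $H(x,p)=|p|/R(x_1)$ and $u(x)=2|C\cap(0,x_1)|$. Testing with $\pm\int_0^{x_1}\min\{R,M\}\,dt$ for large $M$ gives $d_1(x,y)=\infty$ whenever $u(x)\ne u(y)$. Thus $u$ satisfies (ii) with $\lz=1$. However, $H(x,\nabla u)=2$ on a set of positive measure.
\end{rem}

\begin{rem}
Continuity of $u$ is needed in (iv), and must also be understood in \cite[Theorem 1.4]{LZ}. Under (H2) we have $d_\lz\ge0$, so the characteristic function of any closed set satisfies (iv).
\end{rem}

For non-Euclidean $X$ and nonconvex $H$, we do not know which degenerate levels satisfy (v)$\Rightarrow$(ii). In particular, we have no analogue of case (c) in the Heisenberg group.

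\end{document}
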